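\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\AT}{\mathcal{A}_{tail}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{A short proof of the boolean de Finetti theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Liu's theorem that an infinite sequence of selfadjoint random variables is invariant under the boolean permutation quantum semigroups if and only if it is identically distributed and boolean independent over its tail algebra. One representation by $2\times 2$ matrices turns the invariance into an identity between moments. One weak limit of vectors then shows that the unit $q$ of the non-unital tail algebra satisfies $x_lx_i=x_lqx_i$ for $l\neq i$. The conditional expectation and the independence are read off from this relation. Both the unital and the non-unital case are covered.
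\end{abstract}

\maketitle

\section{Introduction}

By de Finetti's theorem, an infinite exchangeable sequence of classical random variables is independent and identically distributed given its tail; see \cite{Ka}. K\"ostler \cite{Ko} examined what remains of this for noncommuting variables, and K\"ostler and Speicher \cite{KS} proved that invariance under quantum permutations characterizes freeness over the tail algebra. For the boolean independence of Speicher and Woroudi \cite{SW}, the appropriate symmetry was found by Liu \cite{Liu}. He introduced quantum semigroups $\B_s(n)$ and proved the following result, which combines Theorems 7.1 and 7.3 of his paper.

\begin{theorem}[Liu]\label{main}
Let $\A$ be a von Neumann algebra generated by selfadjoint elements $(x_i)_{i\in\N}$, and let $\phi$ be a non-degenerate normal state on $\A$. Let $\B$ be the non-unital tail algebra if $1$ lies in the weak closure of the non-unital algebra generated by the $x_i$, and the unital tail algebra otherwise. The following are equivalent:
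\begin{itemize}
\item[a)] The joint distribution of $(x_i)_{i\in\N}$ is invariant under the linear coaction of $\B_s(n)$ for every $n$.
\item[b)] There is a $\phi$-preserving normal conditional expectation $E$ from $\A$ onto $\B$ with respect to which the $x_i$ are identically distributed and boolean independent.
\end{itemize}
\end{theorem}

The difficult implication is a)$\Rightarrow$b), and much of the difficulty is that $\phi$ is not faithful. Liu shows that the shift $x_i\mapsto x_{i+1}$ is isometric and defines $E$ on polynomials as a limit of shifts. He compares mixed moments by means of representations whose dimension tends to infinity. He then extends $E$ to $\A$ and establishes normality, the bimodule property and the factorization in turn. His later papers treat boolean spreadability \cite{Liu2}, again through shifts, and larger semigroups \cite{Liu3}. Hayase \cite{Ha} gave another proof, based on Haar states, Weingarten estimates and boolean cumulants, which starts from Liu's conditional expectation. Recently Del Vecchio and Rossi \cite{DR} constructed tail expectations for general spreadable processes with non-faithful states, using the shift on a bilateral extension.

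Our proof needs no shift, no extension of $E$ from a dense subalgebra, no Haar state and no cumulants. We begin with a projection which exists for every sequence, namely the unit $q$ of the non-unital tail algebra, and show that a) implies
\[
x_lx_i=x_lqx_i\quad(l\neq i),\qquad qx_i^kq=qx_j^kq,\qquad \phi(qyq)=\phi(y),
\]
the last for $y$ in the non-unital algebra generated by the $x_i$. This takes two short lemmas, \ref{swap} and \ref{key}. The map $y\mapsto qyq$ is automatically a normal bimodule map, and the three identities give everything else.

Several ingredients have earlier sources. The representation in Lemma \ref{swap} is the nonzero part of the case $M=2$ of the representations $\pi_M$ in \cite[Section 6]{Liu}. We apply it to a difference of monomials, so that an exact cancellation replaces the limit $M\to\infty$. Sending an index to infinity is the idea behind the expectations in \cite{Ko,KS,Liu}; here it is applied only to vectors. The relation $x_lx_i=x_lqx_i$ is familiar from the operator model of the boolean product (see \cite{Fr}), and tail expectations on the boolean Fock space are computed in \cite{Fi}. As we recall it, the description of $E$ as a compression also appears in \cite{Ha}, where it is deduced after $E$ has been constructed, so we claim no novelty for that formula. The easy implication b)$\Rightarrow$a) is proved as in \cite{Liu}. Our contribution is the direct derivation of the three identities, and of the theorem from them.

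Section 2 fixes notation. Section 3 recalls the quantum semigroups and derives the moment identity. Section 4 proves the easy implication, and Section 5 proves the three identities. Section 6 completes the proof and gives examples.

\section{Preliminaries and Notation}

\subsection{Noncommutative probability spaces}
Throughout, $\A$, $\phi$ and $(x_i)_{i\in\N}$ are as in Theorem \ref{main}. Non-degeneracy means that $y=0$ whenever $\phi(ayb)=0$ for all $a,b\in\A$. The GNS representation of $\phi$ is therefore faithful and normal, and we may assume that $\A\subset B(\HH)$ and $\phi=\langle\,\cdot\,\xi,\xi\rangle$ with $\xi$ cyclic.

A \emph{word} is a product $x_{i_1}\cdots x_{i_m}$, considered together with its sequence of letters. The empty word $1$ is allowed. The adjoint of a word is the reversed word, and the vectors $w\xi$, with $w$ a word, span a dense subspace of $\HH$.

\begin{definition}
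Let $\B$ be a $*$-subalgebra of $\A$, not necessarily containing $1$. A conditional expectation onto $\B$ is a linear $\B$-bimodule map $E:\A\to\B$ which fixes $\B$ pointwise. Let $\B\langle X\rangle_0$ be the span of the monomials $b_0Xb_1\cdots Xb_r$ with $r\geq1$ and $b_s\in\B\cup\{1\}$. The $x_i$ are \emph{identically distributed} with respect to $E$ if $E[p(x_i)]$ is independent of $i$ for every $p\in\B\langle X\rangle_0$. They are \emph{boolean independent} with respect to $E$ if
\[
E[p_1(x_{i_1})\cdots p_r(x_{i_r})]=E[p_1(x_{i_1})]\cdots E[p_r(x_{i_r})]
\]
for all $p_1,\dots,p_r\in\B\langle X\rangle_0$ and $i_1\neq i_2\neq\cdots\neq i_r$ (consecutive indices distinct).
\end{definition}

The expectations we construct will also be completely positive.

\subsection{Tail algebras}
Let $\M_n$ be the weak closure of the non-unital algebra generated by $\{x_l: l\geq n\}$, and put $\M=\M_1$. The non-unital and the unital tail algebra are
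\[
\T=\bigcap_{n}\M_n,\qquad \AT=\bigcap_n\{x_l:l\geq n\}''=\bigcap_n(\M_n+\C1).
\]
By the bicommutant theorem, $\M_n$ has a unit $e_n$, which is the projection onto the closed span of the ranges of the $x_l$, $l\geq n$. The $e_n$ decrease, so they converge strongly to a projection $q$. This projection lies in every $\M_n$, and $t=e_nt=te_n$ for $t\in\T$. Hence
\begin{equation}\label{unit}
q\in\T\qquad\text{and}\qquad qt=tq=t\quad(t\in\T).
\end{equation}
A vector killed by all $x_l$, $l\geq n$, is orthogonal to their ranges and so is killed by $e_n$. Thus, for $v\in\HH$,
\begin{equation}\label{kill}
x_lv=0\ \text{ for all large } l\quad\Longrightarrow\quad qv=0.
\end{equation}

\section{Quantum semigroups and a two-dimensional representation}

Following \cite{Liu}, let $B_s(n)$ be the universal unital $C^*$-algebra generated by projections $\p$ and $u_{j,i}$, $1\leq i,j\leq n$, with these relations: distinct entries in the same row or in the same column of $(u_{j,i})$ are orthogonal, and $\sum_ju_{j,i}\p=\p$ for every $i$. The boolean permutation quantum semigroup is the corner $\B_s(n)=\p B_s(n)\p$. We will not need its comultiplication. Written out, condition a) says that
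\begin{equation}\label{inv}
\phi(x_{i_1}\cdots x_{i_m})\,\p=\sum_{j_1,\dots,j_m=1}^n\phi(x_{j_1}\cdots x_{j_m})\,\p u_{j_1,i_1}\cdots u_{j_m,i_m}\p
\end{equation}
for all $n,m$ and all $i_1,\dots,i_m\leq n$.

\begin{lemma}\label{swap}
Assume a). Let $i\neq j$ and $k\geq1$. Let $a,b$ be words, possibly empty, such that $a$ does not end and $b$ does not begin with $x_i$ or $x_j$. Then
\begin{equation}\label{S}
\phi(ax_i^kb)=\phi(ax_j^kb).
\end{equation}
\end{lemma}

\begin{proof}
Choose $n$ larger than all indices involved, and let $Q=\frac12\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. Put
\begin{gather*}
\pi(u_{i,i})=\pi(u_{j,j})=\diag(1,0),\qquad \pi(u_{i,j})=\pi(u_{j,i})=\diag(0,1),\\
\pi(\p)=\pi(u_{l,l})=Q\quad(l\neq i,j),
\end{gather*}
and send the other generators to $0$. Every row and column consists of orthogonal projections with sum $1$ or $Q$, so $\pi$ is a representation of $B_s(n)$ on $\C^2$.

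Let $\rho:\C\langle X_1,\dots,X_n\rangle\to\A\otimes M_2(\C)$ be the unital homomorphism with $\rho(X_l)=\sum_hx_h\otimes\pi(u_{h,l})$, that is,
\[
\rho(X_i)=\diag(x_i,x_j),\quad \rho(X_j)=\diag(x_j,x_i),\quad \rho(X_l)=x_l\otimes Q\ \ (l\neq i,j).
\]
We also write $Q$ for $1\otimes Q$. Applying $\pi$ to \eqref{inv} gives, for every polynomial $p$,
\[
\phi(p(x_1,\dots,x_n))\,Q=(\phi\otimes\mathrm{id})(Q\rho(p)Q).
\]
Take $p=A(X_i^k-X_j^k)B$, where $A,B$ are the monomials spelling $a,b$. The hypothesis on $a$ and $b$ gives $Q\rho(A)=Q\rho(A)Q$ and $\rho(B)Q=Q\rho(B)Q$. So $Q\rho(p)Q$ contains the factor
\[
Q\rho(X_i^k-X_j^k)Q=(x_i^k-x_j^k)\otimes Q\diag(1,-1)Q=0.\qedhere
\]
\end{proof}

This is the only place where a) is used.

\section{Boolean independent sequences are invariant}

\begin{proposition}\label{easy}
Condition b) implies condition a).
\end{proposition}

\begin{proof}
For $i_1\neq\cdots\neq i_r$ and positive exponents, b) gives
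\[
\phi(x_{i_1}^{k_1}\cdots x_{i_r}^{k_r})=\phi\big(E[x_1^{k_1}]\cdots E[x_1^{k_r}]\big).
\]
Hence $\phi(x_{i_1}\cdots x_{i_m})$ depends only on $m$ and the set $\{s:i_s=i_{s+1}\}$. If this set differs from $\{s:j_s=j_{s+1}\}$, then two adjacent factors of $u_{j_1,i_1}\cdots u_{j_m,i_m}$ are distinct entries of one row or one column, and the product vanishes. The right side of \eqref{inv} therefore equals
\[
\phi(x_{i_1}\cdots x_{i_m})\sum_{j_1,\dots,j_m}\p u_{j_1,i_1}\cdots u_{j_m,i_m}\p .
\]
Summing over $j_m$, then over $j_{m-1}$, and so on, shows that the last sum is $\p$.
\end{proof}

\section{Properties of the unit of the tail algebra}

\begin{lemma}\label{key}
Assume that the conclusion of Lemma \ref{swap} holds. Then
\begin{itemize}
\item[(i)] $qx_i^kq=qx_j^kq$ for all $i,j$ and $k\geq1$;
\item[(ii)] $x_lx_i=x_lqx_i$ for $l\neq i$;
\item[(iii)] $\phi(qyq)=\phi(y)$ for $y\in\M$.
\end{itemize}
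\end{lemma}

\begin{proof}
Let $b$ be a word which does not begin with $x_i$ or $x_j$, and let $l\neq i,j$. By \eqref{S}, the vector $x_l(x_i^k-x_j^k)b\xi$ is orthogonal to $w\xi$ for every word $w$, so it is zero. Together with \eqref{kill}, this gives
\begin{equation}\label{vec}
x_lx_i^kb\xi=x_lx_j^kb\xi\qquad\text{and}\qquad qx_i^kb\xi=qx_j^kb\xi .
\end{equation}

(i) Taking $b=x_lw$ with $w$ arbitrary, we get $q(x_i^k-x_j^k)x_l=0$ for all $l\neq i,j$. Take adjoints and apply \eqref{kill}.

(ii) and (iii). Fix $i$ and a word $w$. Write $x_iw=x_i^kb$, where $k\geq1$ and $b$ does not begin with $x_i$, and put $v_n=x_n^kb\xi$. For all large $n$ we have
\[
\|v_n\|^2=\phi(b^*x_n^{2k}b)=\|v_i\|^2,\qquad qv_n=qv_i,\qquad e_nv_n=v_n,
\]
by \eqref{S}, \eqref{vec} and the definition of $e_n$ respectively. So for every $\eta\in\HH$,
\[
|\langle v_n-qv_i,\eta\rangle|=|\langle v_n,(e_n-q)\eta\rangle|\leq\|v_i\|\,\|(e_n-q)\eta\|\longrightarrow0 .
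\]
Thus $v_n\to qv_i$ weakly. Now fix $l\neq i$. For large $n$ we have $x_lv_i=x_lv_n$ by \eqref{vec}, and $\langle v_i,\xi\rangle=\langle v_n,\xi\rangle$ by \eqref{S}. In the limit, since $v_i=x_iw\xi$,
\[
x_lx_iw\xi=x_lqx_iw\xi,\qquad \phi(x_iw)=\phi(qx_iw).
\]
As $w$ is arbitrary, the first equality proves (ii). The second gives $\phi(qy)=\phi(y)$ for all nonempty words $y$, hence for all $y\in\M$. Taking adjoints gives $\phi(yq)=\phi(y)$ on $\M$, and so $\phi(qyq)=\phi(yq)=\phi(y)$.
\end{proof}

\section{Main theorem and examples}

By Proposition \ref{easy}, it remains to prove a)$\Rightarrow$b). Assume a), so that Lemmas \ref{swap} and \ref{key} apply.

\subsection{The non-unital tail algebra}\label{nonunital}
The argument in this subsection is valid whether or not $1\in\M$. For $y\in\M$ define
\[
E[y]=qyq .
\]
By \eqref{unit}, $E$ is a normal completely positive $\T$-bimodule map which fixes $\T$ pointwise. It preserves $\phi$ by Lemma \ref{key}(iii).

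\smallskip
\noindent\emph{Independence.} Let $y=p(x_l)$ and $z=p'(x_i)$, where $l\neq i$ and $p,p'$ are monomials in $\T\langle X\rangle_0$. Then $yz=yqz$. This follows from \eqref{unit} if $y$ ends or $z$ begins with a coefficient from $\T$, and from Lemma \ref{key}(ii) otherwise. So if $y_s=p_s(x_{i_s})$, with $p_s\in\T\langle X\rangle_0$ and $i_1\neq\cdots\neq i_r$, we may insert $q$ between any two consecutive factors:
\begin{equation}\label{fact}
E[y_1\cdots y_r]=qy_1qy_2q\cdots qy_rq=E[y_1]\cdots E[y_r].
\end{equation}

\noindent\emph{Identical distribution.} Every monomial in $\T\langle X\rangle_0$ can be written as $p=t_0X^{k_1}t_1\cdots X^{k_r}t_r$ with $k_s\geq 1$, $t_1,\dots,t_{r-1}\in\T$ and $t_0,t_r\in\T\cup\{1\}$. By \eqref{unit},
\[
E[p(x_i)]=t_0(qx_i^{k_1}q)t_1\cdots(qx_i^{k_r}q)t_r,
\]
which is independent of $i$ by Lemma \ref{key}(i).

\smallskip
\noindent\emph{Range.} For $i_1\neq\cdots\neq i_r$, positive exponents and any $n$, formula \eqref{fact} and Lemma \ref{key}(i) give
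\[
E[x_{i_1}^{k_1}\cdots x_{i_r}^{k_r}]=(qx_n^{k_1}q)\cdots(qx_n^{k_r}q)\in\M_n .
\]
So $E$ maps every nonempty word into $\T$, and $E[\M]=\T$ by weak continuity.

\smallskip
If $1\in\M$, then $\A=\M$, and b) is proved.

\subsection{The unital tail algebra}
Suppose $1\notin\M$. Then the sum $\A=\M+\C1$ is direct, and therefore $\AT=\T+\C1$. Extend $E$ by
\[
E[y+\lambda1]=qyq+\lambda1\qquad(y\in\M,\ \lambda\in\C).
\]
This is a $\phi$-preserving conditional expectation onto $\AT$. It can be written as $E[a]=qaq+\chi(a)(1-q)$, where $\chi$ is the character of $\A$ with kernel $\M$. Since $\M$ is weakly closed, $\chi$ is normal, so $E$ is normal and completely positive.

Expanding the coefficients shows that each $p\in\AT\langle X\rangle_0$ takes the same values at all the $x_i$ as some element of $\T\langle X\rangle_0$. These values and their products lie in $\M$. Independence and identical distribution therefore carry over from Section \ref{nonunital}. This completes the proof of Theorem \ref{main}.\qed

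\begin{remark}
Under a), $E$ is the only $\phi$-preserving conditional expectation onto $\B$. Indeed, let $F$ be one, and let $y\in\M$. Then $qF[y]q=F[qyq]=qyq$, which settles the non-unital case. In the unital case it gives $F[y]=qyq+\lambda(1-q)$ for a scalar $\lambda$, and applying $\phi$ gives $\lambda\phi(1-q)=0$. Now $\phi(1-q)\geq\phi(1-e_1)>0$, because $1-e_1$ is a nonzero central projection and $\xi$ is cyclic. So $\lambda=0$.
\end{remark}

\subsection{Examples}
Take the standard model $x_i=\varepsilon_{0,i}+\varepsilon_{i,0}$ on $\ell^2(\{0\}\cup\N)$, where the $\varepsilon_{i,j}$ are matrix units and $\xi$ is the basis vector indexed by $0$. Here $e_n=\varepsilon_{0,0}+\sum_{l\geq n}\varepsilon_{l,l}$ and $q=\varepsilon_{0,0}$. Both sides of Lemma \ref{key}(ii) equal $\varepsilon_{l,i}$, and $E[y]=\phi(y)q$.

Non-degeneracy is assumed in Theorems 7.1 and 7.3 of \cite{Liu}, although it is not repeated in the introductory statement there. It cannot be dropped. Let $\A=\C^2$, let $\phi$ be the first coordinate, and put $x_1=(1,2)$ and $x_i=(1,3)$ for $i\geq2$. All moments equal $1$, so a) holds. But $\T=\A$, which forces $E=\mathrm{id}$, and then $E[x_1]\neq E[x_2]$.

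\subsection{Faithful states}
Lemma \ref{key} also explains Liu's observation that faithful states allow only trivial examples.

\begin{corollary}[{\cite[Theorem 7.4]{Liu}}]
If $\phi$ is faithful, then a) holds if and only if all the $x_i$ are equal.
\end{corollary}

\begin{proof}
Assume a). Lemma \ref{key}(iii) with $y=e_1$ gives $\phi(e_1-q)=0$, so $q=e_1$. Then $x_i=qx_iq=qx_jq=x_j$ by Lemma \ref{key}(i). Conversely, if the $x_i$ are equal, then all moments in \eqref{inv} are equal, and \eqref{inv} follows as in Proposition \ref{easy}.
\end{proof}

\end{document}
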